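\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\V}[1]{\mathbf{#1}}

\begin{document}

\title{3D phase matching of $\chi^{(2)}$ interlinked interactions with
arbitrary pumps: a closed form for uniaxial crystals and its
impossibility for biaxial crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometry of two interlinked second-order processes is calculated
exactly for arbitrary pump directions, polarizations and poling
vectors. In uniaxial crystals the phase-matched triplets follow in
closed form from one equation of degree at most four. It reduces to
the known quadratic equation for type-I interactions whose pumps are
coplanar with the optical axis. In biaxial crystals the conditions are
shown to have generically 46 complex solutions and Galois group
$S_{46}$. No solution by radicals exists, even if both pumps lie in a
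principal plane. All isolated triplets can nevertheless be reached by
continuation from 46 explicit solutions.
\end{abstract}

\noindent\textbf{OCIS codes:} (190.4410) Nonlinear optics, parametric
processes; (260.1180) Crystal optics; (270.0270) Quantum optics.

\section{Introduction}
Two parametric processes that share one field can entangle three modes
of light inside a single crystal \cite{Ferraro,Olsen}. To collect such
a triplet one must know where its parties leave the crystal, which
requires solving the phase-matching (PM) conditions of both processes
together. Techniques for achieving double PM are reviewed in
Ref.~\cite{Saltiel}.

Bondani \textit{et al.} \cite{Bondani} solved this problem in three
dimensions by reducing it to a quadratic equation. They assumed a
uniaxial crystal, type-I polarizations, and pumps lying in one plane
with the optical axis (OA). The later demonstration of sub-shot-noise
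triplets kept this geometry \cite{Allevi}. The related shared modes of
doubly pumped downconversion have been calculated for type-0 and type-I
interactions in a paraxial description \cite{Gatti} and observed
\cite{Jedr}. For biaxial crystals, the non-collinear PM of a single
process is treated numerically in Ref.~\cite{Boeuf}, and refraction at
an interface is treated by exact algebraic methods in
Ref.~\cite{Shaska}. We know of no exact treatment of double PM for
general pumps or for biaxial crystals.

In this paper we remove the three assumptions of Ref.~\cite{Bondani}.
We give a closed-form solution for every configuration of a uniaxial
crystal, with a sharp bound on the number of triplets. For biaxial
crystals we count the solutions, prove that no general closed form
exists, and give a procedure that misses no isolated triplet.

\section{Theory}
A downconversion pumped by field 4 and an upconversion pumped by
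field 5 couple the fields 1, 2 and 3 through \cite{Ferraro}
\begin{equation}
H_{\rm int}=\gamma_1a_1^\dag a_3^\dag+\gamma_2a_2^\dag a_3+h.c.
\end{equation}
We take plane waves in a lossless, non-magnetic crystal without optical
activity. Once the pumps and $\omega_1$ are chosen, energy conservation
fixes $\omega_3=\omega_4-\omega_1$ and $\omega_2=\omega_3+\omega_5$.
The PM conditions are $\V k_4=\V k_1+\V k_3+\V G_1$ and
$\V k_2=\V k_3+\V k_5+\V G_2$, where the poling vectors $\V G_{1,2}$
vanish in a homogeneous crystal. We use $\V k=\V k_3$ as the only
unknown and define
\begin{equation}\label{p}
\V p_1=\V k_4-\V G_1,\qquad \V p_2=-\V k_5-\V G_2,\qquad \V p_3=0,
\end{equation}
so that $\V k_1=\V p_1-\V k$ and $\V k_2=\V k-\V p_2$. The directions
and polarizations of the pumps enter only through $\V p_1$ and $\V p_2$.

Let $A_j=(\omega_j/c)^2\varepsilon(\omega_j)$, where $\varepsilon$ is
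the dielectric tensor. Each field obeys Fresnel's equation
$F(\V k_j;A_j)=0$ \cite{BW}, with
\begin{equation}\label{F}
F(\V q;A)=\V q^2\,(\V q\cdot A\V q)
-\V q\cdot(A\,{\rm tr}A-A^2)\V q+\det A .
\end{equation}
Since $F$ is even in $\V q$, the PM conditions become
\begin{equation}\label{sys}
F(\V k-\V p_j;A_j)=0,\qquad j=1,2,3 .
\end{equation}
We call a real solution, with its polarizations, a \emph{triplet}. For
complex vectors, $\V q^2=\V q\cdot\V q$ involves no conjugation. The
three results below are proved in the Appendix.

In a uniaxial crystal we take $z$ along the OA and write
$\V k=\V u+z\hat{\V z}$ and $\V p_j=\V b_j+\zeta_j\hat{\V z}$, with
$\V u$ and $\V b_j$ transverse. Each of Eqs.~(\ref{sys}) factors into an
ordinary ($o$) and an extraordinary ($e$) sheet, both of the form
\begin{equation}\label{uni}
(\V u-\V b_j)^2=\rho_j(z)\equiv\mu_j\left[K_j^2-(z-\zeta_j)^2\right].
\end{equation}
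Here $K_j=n_o(\omega_j)\omega_j/c$, while $\mu_j=1$ for an $o$ wave and
$\mu_j=n_e^2(\omega_j)/n_o^2(\omega_j)$ for an $e$ wave. We define
\begin{equation}\label{gvD}
g_j(z)=\tfrac12\left[\rho_3(z)-\rho_j(z)+\V b_j^2\right],\quad
\V v(z)=g_1\V b_2-g_2\V b_1,\quad
D=(\V b_1\times\V b_2)\cdot\hat{\V z}.
\end{equation}

\medskip\noindent\textbf{Result I.} \emph{Let the crystal be uniaxial,
and fix the polarizations of the fields 1, 2 and 3.}

\emph{(a) If $D\ne0$, the triplets correspond one-to-one to the real
roots of}
\begin{equation}\label{quartic}
P(z)=\V v(z)^2-D^2\rho_3(z)=0,\qquad\text{\emph{through}}\qquad
\V k=\frac{\V v(z)\times\hat{\V z}}{D}+z\hat{\V z}.
\end{equation}
\emph{The degree of $P$ is two if $\mu_1=\mu_2=\mu_3$, and four
otherwise. Square roots alone do not solve it in general, even for
type-I polarizations.}

\emph{(b) If $D=0$, that is, if $\V p_1$, $\V p_2$ and the OA are
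coplanar, the triplets are given by square roots, through
Eq.~(\ref{cop}) and the lines following it.}

\emph{(c) If the triplets are finite in number, there are at most four,
and at most two when the $\mu_j$ are equal. The eight choices of
polarization thus give at most 30 triplets. This bound is attained.}
\medskip

In a biaxial crystal $F$ does not factor, and B\'ezout's theorem allows
$4^3=64$ solutions. To obtain the true number we set
$E_j(\V q)=\V q\cdot A_j\V q$ and
$H_j(\V q)=\V q\cdot(A_j{\rm tr}A_j-A_j^2)\V q$. With two auxiliary
variables $h$ and $s$ we form
\begin{align}
Q&=hs-\V k^2,\label{Q}\\
C_j&=(s-2\V p_j\cdot\V k+h\V p_j^2)\,E_j(\V k-h\V p_j)
-hH_j(\V k-h\V p_j)+h^3\det A_j .\label{C}
\end{align}
We use three non-degeneracy conditions, in which ``zero'' means a
nonzero complex vector $\V k$:
\begin{itemize}
\item[(C1)] $E_1$, $E_2$ and $E_3$ have no common zero;
\item[(C2)] for $i\ne j$, the forms $\V k^2$, $E_i$ and $E_j$ have no
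common zero;
\item[(C3)] $[(\V p_1-\V p_3)\times(\V p_2-\V p_3)]^2\neq0$ and, for
$\{i,j,l\}=\{1,2,3\}$, the forms $\V k^2$, $E_j$ and
$(\V p_i-\V p_l)\cdot\V k$ have no common zero.
\end{itemize}
For tensors with common principal axes, (C1) and (C2) say that any three
among $(1,1,1)$ and the three vectors of principal values are linearly
independent. For real data, (C3) says that the $\V p_j$ form a proper
triangle, and that the side opposite to $\V p_j$ is not normal to a
circular section of the ellipsoid $E_j=1$.

\medskip\noindent\textbf{Result II.} \emph{For any $A_j$ and $\V p_j$,
Eqs.~(\ref{sys}) have at most 46 isolated complex solutions, counted
with multiplicity. Under (C1)--(C3) the solutions are exactly 46, say
$\V k^{(\nu)}$, and they are generically distinct. Under the same
conditions, the resultant with respect to $(h,s,\V k)$ satisfies}
\begin{equation}\label{res}
R(\sigma,\V w)\equiv{\rm Res}(Q,C_1,C_2,C_3,\,s+\V w\cdot\V k-\sigma h)
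=R_0\prod_{\nu=1}^{46}
\left[(\V k^{(\nu)})^2+\V w\cdot\V k^{(\nu)}-\sigma\right],
\end{equation}
\emph{where $R_0\neq0$ does not depend on $\sigma$ or $\V w$.}
\medskip

The equation $R(\sigma,0)=0$ for $\sigma=\V k_3^2$ is the biaxial
counterpart of Eq.~(\ref{quartic}) and has no spurious roots. At a
simple root, $\V k=-\nabla_{\V w}R/\partial_\sigma R$.

It remains to ask whether this equation can be solved in closed form. We
regard the entries of the $A_j$ and the components of $\V p_1$, $\V p_2$
as independent variables. This is appropriate because the pump
wavenumbers depend on the indices at two further frequencies.

\medskip\noindent\textbf{Result III.} \emph{(a) The Galois group of
Eqs.~(\ref{sys}), over the complex rational functions of these
variables, is $S_{46}$. This holds already for diagonal tensors
(orthorhombic crystals). Hence no solution can be obtained by arithmetic
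operations, radicals and roots of equations of degree less than 46.}

\emph{(b) If the tensors are diagonal and $\V p_1$, $\V p_2$ are
restricted to a principal plane, the solutions generically form 23
mirror pairs. Still none of them can be expressed by radicals.}
\medskip

Part (b) is the direct biaxial analogue of the geometry of
Ref.~\cite{Bondani}. Both parts concern formulas valid on an open set of
parameters, and special configurations may remain solvable.

\section{Applications}
We first return to the type-I scheme of Ref.~\cite{Bondani}, where
$\mu_1=\mu_3=1$ and $\V G_{1,2}=0$, and let $\V k_5$ leave the plane of
$\V k_4$ and the OA. We use an orthonormal frame
$(\hat{\V n}_1,\hat{\V n}_2,\hat{\V k}_4)$ in which the OA is
$(\sin\alpha,0,\cos\alpha)$ and $\V k_5=(k_{51},k_{52},k_{53})$. The two
ordinary fields confine $\V k$ to the circle
\[
\V k=(r\cos\psi,\ r\sin\psi,\ k_\parallel),\qquad
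k_\parallel=\frac{k_4^2+k_3^2-k_1^2}{2k_4},\qquad
r^2=k_3^2-k_\parallel^2 .
\]
With $\eta=(k_\parallel+k_{53})\cos\alpha+k_{51}\sin\alpha$,
Eq.~(\ref{uni}) for field 2 reads
\begin{gather}
f(\cos\psi)+2rk_{52}\sin\psi=0,\label{typeI}\\
f(X)=(\mu_2-1)(\eta+rX\sin\alpha)^2+2rk_{51}X
+k_3^2+k_5^2+2k_\parallel k_{53}-\mu_2K_2^2 .\nonumber
\end{gather}
For $k_{52}=0$ we divide by $\mu_2K_2^2$ and put
$\tan\vartheta_3=rX/k_\parallel$. This reproduces the quadratic equation
of Ref.~\cite{Bondani} coefficient by coefficient. Its solutions come in
mirror pairs $\pm\psi$.

A small tilt of the pump out of the plane changes $f$ only at second
order. At a simple solution, Eq.~(\ref{typeI}) then gives
$\delta\psi=2rk_{52}/f'(\cos\psi)$ to first order. Both members of a
pair therefore turn by the same angle around the downconversion cone.

Results I--III also hold for downconversion driven by two pumps. One
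takes $\V p_1$ and $\V p_2$ to be the pump wavevectors, less any poling
vectors, and sets $\V k_2=\V p_2-\V k$. Equation~(\ref{quartic}) then
locates the shared modes of Refs.~\cite{Gatti,Jedr} without paraxial
approximation, and it includes type-II interactions.

For biaxial crystals, the triplets can be found without expanding
Eq.~(\ref{res}). A common translation of the $\V p_j$ only translates
the solutions, so from now on we leave $\V p_3$ free. Consider the
auxiliary system
\begin{equation}\label{start}
A_j=\kappa\,(I+\V e_j\V e_j^{T}),\qquad \V p_j=\V e_j,
\end{equation}
where $\V e_1,\V e_2,\V e_3$ are the Cartesian unit vectors. Its
solutions $\V k=(x_1,x_2,x_3)$ are listed in Table~\ref{tab}. They are
all distinct for $\kappa=2$.

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
\hline
Sheets & $\V k$, up to permutations & Equation & Number\\
\hline
$ooo$ & $(x,x,x)$ & $3x^2-2x+1-\kappa=0$ & $2$\\
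$ooe$ & $(Y,Y,2+\xi)$ & $(\xi^2-\kappa-1)^2+8\xi+12=0$ & $3\times4$\\
$oee$ & $(Y,2+\xi,2+\xi)$ & $(\xi^2+3-\kappa)^2+32\xi+4\kappa+24=0$ & $3\times4$\\
$oee$ & $(Y,2+\xi,2-\xi)$ & $(\xi^2+3-\kappa)^2+4\kappa+24=0$ & $3\times4$\\
$eee$ & $(2+\xi,2+\xi,2+\xi)$ & $2\xi^2+6\xi+5-\kappa=0$ & $2$\\
$eee$ & $(2+\xi,2+\xi,2-\xi)$ & $2\xi^2+2\xi+5-\kappa=0$ & $3\times2$\\
\hline
\end{tabular}
\caption{\label{tab}The 46 solutions for the parameters in
Eq.~(\ref{start}), with $Y=(\kappa+3-\xi^2)/2$.}
\end{table}

Let $\Lambda_0$ be these parameters at $\kappa=2$, and let $\Lambda_1$
be those of the actual crystal and pumps. We follow the 46 solutions
along
\begin{equation}\label{path}
\Lambda(\lambda)=\Lambda_0+[\lambda+i\gamma\lambda(1-\lambda)]
(\Lambda_1-\Lambda_0),\qquad 0\le\lambda\le1 .
\end{equation}
For all but finitely many real $\gamma$ they remain distinct for
$\lambda<1$, and every isolated solution at $\Lambda_1$ is the endpoint
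of at least one path. The method is the parameter continuation of Morgan
and Sommese \cite{MS}. What is new here is the explicit starting system,
which has the smallest number of paths that can serve for all crystals.

The output directions follow from refraction. If $\V k_{jt}$ is the part
of $\V k_j$ tangent to an exit face with outward normal $\hat{\V N}$,
the field leaves along
$\V k_{jt}+(\omega_j^2/c^2-\V k_{jt}^2)^{1/2}\hat{\V N}$. A triplet is
seen on a screen only if its rays cross that face and both effective
nonlinear coefficients are nonzero.

\section{Conclusions}
The 3D PM conditions of two interlinked interactions have a closed-form
solution in every uniaxial crystal, whatever the pumps, polarizations
and poling vectors. In biaxial crystals the problem has degree 46 and no
solution by radicals, but all its isolated solutions can be reached from
Table~\ref{tab}. The work is entirely analytical. One question is left
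open: the largest number of \emph{real} isolated solutions in a biaxial
crystal lies between 30 and 46, and we have not determined it. The
examples used in the proofs are mathematical and do not describe
particular materials.

\section*{Appendix}
\textbf{A. Uniaxial crystals.} As in ordinary trilateration, we subtract
the third of Eqs.~(\ref{uni}) from the other two. This gives the
equivalent system
\begin{equation}\label{lin}
\V b_1\cdot\V u=g_1(z),\qquad \V b_2\cdot\V u=g_2(z),\qquad
\V u^2=\rho_3(z).
\end{equation}
If $D\ne0$, the first two equations have the unique solution
$\V u=\V v\times\hat{\V z}/D$, and the third becomes $P(z)=0$. The
coefficient of $z^2$ in $\V v$ is
$[(\mu_1-\mu_3)\V b_2-(\mu_2-\mu_3)\V b_1]/2$, which vanishes only if
the $\mu_j$ are equal. In that case $\V v$ is at most linear in $z$, and
the coefficient of $z^2$ in $P$ is at least $D^2\mu_3>0$.

If $D=0$, we choose the $x$ axis so that $\V b_j=\beta_j\hat{\V x}$. For
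$(\beta_1,\beta_2)\neq(0,0)$, Eqs.~(\ref{lin}) are equivalent to
\begin{equation}\label{cop}
g(z)\equiv\beta_2g_1-\beta_1g_2=0,\qquad
x=\frac{\beta_1g_1+\beta_2g_2}{\beta_1^2+\beta_2^2},\qquad
y=\pm\sqrt{\rho_3-x^2}.
\end{equation}
The degree of $g$ is at most two, and at most one for equal $\mu_j$. If
$g\not\equiv0$ this gives at most four and two triplets, respectively.
If $g\equiv0$ and $\rho_3-x^2$ is positive somewhere, a whole curve is
phase matched. If $g\equiv0$ and $\rho_3-x^2\le0$ everywhere, this
nonzero polynomial of degree at most four has at most two real zeros.
Finally, if $\beta_1=\beta_2=0$, each common real root of $g_1$ and
$g_2$ with $\rho_3\ge0$ gives the circle $\V u^2=\rho_3(z)$. The circle
reduces to a point for at most two values of $z$. This proves (b) and
the bound $2+7\times4=30$.

To attain the bound, take $K_j=1$ and place the $\V p_j$ at the vertices
of an equilateral triangle of side $\delta$ in the plane $z=0$. With
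$T=1-z^2$,
\[
\frac{4P}{\delta^2}=VT^2-M\delta^2T+\delta^4,\qquad
M=\sum_j\mu_j,\qquad V=\frac12\sum_{i<j}(\mu_i-\mu_j)^2 .
\]
Let the three extraordinary values of $\mu_j$ be distinct and lie in
$(1,2]$. Then $M\ge3$, and $0<V\le1$ except for $ooo$, where $V=0$.
There are two distinct positive roots $T$, or one for $ooo$. They are
proportional to $\delta^2$, so they are less than 1 for small $\delta$,
and each gives two real values of $z$. The two sheets of a field meet
only at $T=0$. We thus have 30 distinct simple real solutions of
Eqs.~(\ref{sys}). Being simple, they survive a small real perturbation
that makes the crystal biaxial.

For the last claim in (a), take $\mu_1=\mu_3=1$, $\mu_2=1/2$,
$\V p_1=(1,0,-1)$, $\V p_2=(0,-1/4,0)$, $K_1=K_3=K$ and
$K_2^2=2K^2-7/8$. Equations~(\ref{lin}) give $x=z+1$, $y=z^2-1$ and
$z^4+2z+2=K^2$. The left-hand side has three distinct critical values.
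The monodromy group in $K^2$ is therefore transitive and generated by
transpositions, so it is $S_4$. A solution by square roots would require
a group whose order is a power of two.

\medskip\noindent
\textbf{B. Number of solutions.} Consider $Q=C_1=C_2=C_3=0$ in the
projective space with coordinates $(h:s:\V k)$. For $h=1$ we have
$s=\V k^2$ and $C_j=F(\V k-\V p_j;A_j)$, so we recover Eqs.~(\ref{sys})
with the same multiplicities. For $h=0$ the equations are
\[
\V k^2=0,\qquad (s-2\V p_j\cdot\V k)E_j(\V k)=0,\quad j=1,2,3 .
\]
Assume (C1)--(C3) and suppose $\V k\ne0$. By (C2), at most one $E_j$
vanishes. If $E_j$ does, the other two equations give
$(\V p_i-\V p_l)\cdot\V k=0$, against (C3). If none does, $\V k$ is a
multiple of $(\V p_1-\V p_3)\times(\V p_2-\V p_3)$, and $\V k^2=0$ again
contradicts (C3). Hence the only solution with $h=0$ is the point
$N=(0:1:\V 0)$.

Near $N$ we set $s=1$. Then $Q=0$ gives $h=\V k^2$, and
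\[
C_j=E_j(\V k)+O(|\V k|^3).
\]
If the lowest-order forms of three equations in three variables have no
common nontrivial zero, the origin is an isolated solution whose
multiplicity is the product of their degrees \cite[Cor.~12.4]{Fulton}.
By (C1), $N$ is thus isolated and has multiplicity 8. A component of
positive dimension would meet $h=0$, and so contain $N$; hence there is
none. B\'ezout's theorem now gives $2\times3^3=54$ solutions, of which
$54-8=46$ have $h\neq0$.

When four forms in five variables have finitely many common zeros, their
resultant with a linear form $L$ is a nonzero constant times the product
of the values of $L$ at those zeros, taken with multiplicity
\cite[Ch.~3]{CLO}. For $L=s+\V w\cdot\V k-\sigma h$ we have $L(N)=1$,
and Eq.~(\ref{res}) follows.

Conditions (C1)--(C3) require certain polynomials in the parameters to
be nonzero. They hold for Eq.~(\ref{start}), as shown below, and hence
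on a dense set. Under a small change of parameters, an isolated solution
of multiplicity $m$ of three equations in three unknowns splits into
nearby solutions of total multiplicity $m$. Therefore 46 bounds the
isolated solutions for all values of the parameters.

\medskip\noindent
\textbf{C. The auxiliary system.} For Eq.~(\ref{start}) we have
$E_j=\kappa(\V k^2+x_j^2)$. A common zero of the three forms has
$x_j^2=-\V k^2$ for all $j$, whence $\V k=0$. This is (C1). On
$\V k^2=0$, $E_j=0$ means $x_j=0$, which gives (C2) and (C3) at once.

With $s=\V k^2$, the sheets of field $j$ are
\[
o:\ \ s=2x_j+\kappa-1,\qquad\qquad e:\ \ s=2\kappa+2-(x_j-2)^2 .
\]
Writing $s=2\kappa+2-\xi^2$, we get $x_j=Y$ on an $o$ sheet and
$x_j=2\pm\xi$ on an $e$ sheet. Substitution into
$x_1^2+x_2^2+x_3^2=s$ gives Table~\ref{tab}.

We now check for coincidences at $\kappa=2$ and $\kappa=2/3$. The
quadratics in rows 1, 5 and 6 have discriminants $12\kappa-8$,
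$8\kappa-4$ and $8\kappa-36$. Row 4 gives
$\xi^2=\kappa-3\pm i\sqrt{4\kappa+24}$, hence four distinct roots. The
quartics in rows 2 and 3 have a linear term but no cubic term, so they
are not perfect squares, and any repeated root must be real. The quartic
in row 3 is strictly convex and is negative at $\xi=-3/2$. The quartic
in row 2 can vanish only for $\xi\le-3/2$, where it is strictly convex,
and it is negative at $\xi=-5/3$. Neither can therefore have a repeated
root.

Since $\xi=0$ solves none of rows 3--6, different rows and permutations
with the same sheets give different points. A point on both sheets of
field $j$ would have $(x_j-1)^2=\kappa$ and $s=x_j^2$. Each of its other
coordinates would equal $x_j$ or $4-x_j$. These are real and their
squares would sum to zero, so $x_j\in\{0,4\}$ and $\kappa\in\{1,9\}$.

Thus at $\kappa=2$ the 46 solutions are distinct, which completes the
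proof of Result II. At $\kappa=2/3$ the two $ooo$ solutions merge, and
there is no other coincidence. A small complex loop around $\kappa=2/3$
exchanges these two solutions and fixes the other 44.

Let $U$ be the set of parameters for which (C1)--(C3) hold and the
solutions are distinct. Its complement is a proper algebraic set. Since
$\Lambda_0\in U$, the complex line through $\Lambda_0$ and $\Lambda_1$
meets this complement in finitely many points. Each of them lies on the
path (\ref{path}), with $0<\lambda<1$, for at most one $\gamma$. For any
other $\gamma$ the 46 solutions continue smoothly for $\lambda<1$.

Now take a small ball around an isolated solution at $\Lambda_1$. For
$\lambda$ close to 1 it has a solution inside and none on its boundary.
One of the 46 paths therefore stays in the ball and converges to its
centre. This proves the statement following Eq.~(\ref{path}).

\medskip\noindent
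\textbf{D. The Galois group.} We follow the strategy of Harris
\cite{Harris,SY}, which rests on two facts. First, the Galois group
equals the monodromy group, that is, the group of permutations of the
solutions produced by loops in $U$. Second, this group is transitive if
the variety of parameters together with a solution has only one
irreducible component that projects densely onto the parameter space. It
is doubly transitive if the same holds for ordered pairs of distinct
solutions.

We take $A={\rm diag}(\V a)$ with $\V a=(a_x,a_y,a_z)$, so that the
$\V a_j$ and $\V p_j$ make 18 parameters. For a biaxial crystal, the
surface $S_{\V a}=\{F(\V q;\V a)=0\}$ is a Kummer quartic with only 16
singular points \cite{Dolgachev}, so it is irreducible. It is then
irreducible for all $\V a$ in a nonempty Zariski-open set $\Omega$, from
which we remove the $\V a$ with equal or zero entries. Restricting the
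$\V a_j$ to $\Omega$ does not affect the second fact above. Moreover,
$F$ is irreducible in its six variables, because a factor depending only
on $\V a$ would divide the coefficients $a_x$ and $a_y$ of $q_x^4$ and
$q_y^4$.

Let $\V k$ and $\V k-\V d$ be two solutions with $\V d\ne0$, and put
$\V q_j=\V k-\V p_j$. The variety of ordered pairs is described by
$\V k$, $\V d$ and three arbitrary points $(\V q_j,\V a_j)$ of
\[
W_{\V d}=\{(\V q,\V a)\in\mathbb C^3\times\Omega:\
F(\V q;\V a)=F(\V q-\V d;\V a)=0\}.
\]

We first show that $\dim W_{\V d}\le4$ for every $\V d\neq0$. The
polynomial $F(\V q;\V a)$ has no terms cubic in $\V q$, whereas those of
$F(\V q-\V d;\V a)$ are
$-2(\V d\cdot\V q)(\V q\cdot A\V q)-2\V q^2(\V d\cdot A\V q)$. These do
not vanish, because the irreducible form $\V q^2$ divides neither
$\V d\cdot\V q$ nor $\V q\cdot A\V q$. The irreducible surfaces
$S_{\V a}$ and $S_{\V a}+\V d$ are thus different and meet in at most a
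curve.

Next we show that $W_{\V d}$ is irreducible for generic $\V d$. The
total space $W$ of the $W_{\V d}$, $\V d\in\mathbb C^3$, has over each
$\V a$ the irreducible four-dimensional fibre $S_{\V a}\times S_{\V a}$.
As $W$ is defined by two equations in nine variables, all its components
have dimension at least 7. Hence $W$ is irreducible, and loops in $\V d$
permute the components of a generic $W_{\V d}$ transitively.

Now fix generic $a_y$ and $a_z$, and set $\V q=\V d/2$. Since $F$ is
even in $\V q$ and linear in $a_x$, the two equations of $W_{\V d}$
coincide and give $a_x$ as a rational function of $\V d$. At this point
their gradients with respect to $(\V q,\V a)$ are
\[
(\nabla_{\V q}F,\ \nabla_{\V a}F)\qquad\text{and}\qquad
(-\nabla_{\V q}F,\ \nabla_{\V a}F).
\]
They are independent, because neither $\nabla_{\V q}F$ nor
$\nabla_{\V a}F$ vanishes at a generic point of the irreducible
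hypersurface $F=0$. The point is thus smooth and lies on just one
component of $W_{\V d}$. It is single valued in $\V d$, so every loop
fixes that component. By transitivity there is no other component.

The generic values of $\V d$ therefore contribute a single irreducible
variety of pairs, of dimension $3+3+3\times4=18$. The remaining values
contribute dimension at most $3+2+12=17$, too little to project densely.
The group is thus doubly transitive. By part C it contains one
transposition, so it contains all of them and equals $S_{46}$. Allowing
non-diagonal tensors only adds loops, so the group stays the same.

If one solution could be built from radicals and equations of degree
less than 46, so could all its conjugates. Every composition factor of
the group would then be cyclic or a subquotient of $S_{45}$. The
alternating group on 46 letters is neither. This proves Result III(a).

\medskip\noindent
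\textbf{E. Pumps in a principal plane.} Let all the $\V p_j$ lie in the
plane $y=0$, which leaves 15 parameters. Conditions (C1)--(C3) still
hold generically. The variety of parameters with a solution is described
by $\V k=(x,y,z)$ and three points of
\[
Z_y=\{(q_x,q_z,\V a):\ F(q_x,y,q_z;\V a)=0\}.
\]
The polynomial $F$ is irreducible, and it is homogeneous when $\V q$ has
weight 1 and $\V a$ has weight 2. Hence $Z_y$ is irreducible for
$y\neq0$. These values of $y$ give one component of dimension
$3+12=15$, while $y=0$ gives dimension 14. The group is therefore
transitive, and generic solutions have $y\neq0$.

To show that the group is not solvable we use a one-parameter family.
Fields 3 and 1 are uniaxial along $z$, with $n_e^2/n_o^2=2$. For field 3
we take the $o$ sheet, with $\V p_3=(0,0,1/2)$ and $K_3^2=1/4$. For
field 1 we take the $e$ sheet, with $\V p_1=(1/2,0,1/4)$ and
$K_1^2=3/16$. With $s=\V k^2$, these sheets are $s=z$ and
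$s+z^2-x-z=0$. They meet along
\begin{equation}\label{curve}
x=z^2,\qquad y^2=z-z^2-z^4 .
\end{equation}
For field 2 we take $\V p_2=0$ and $\V a_2=(2,t,3)$. Eliminating $y^2$
from Eq.~(\ref{F}) in favour of $s$ gives
\[
F=a_y(s-a_x)(s-a_z)+(a_x-a_y)(s-a_z)x^2+(a_z-a_y)(s-a_x)z^2 .
\]
On the curve (\ref{curve}) this becomes the quintic
\begin{equation}
\phi_t(z)=t(z-2)(z-3)+(2-t)(z-3)z^4+(3-t)(z-2)z^2 .
\end{equation}
The polynomial $\phi_2=(z-2)(z^2+2z-6)$ has the simple real roots $2$
and $-1\pm\sqrt7$. The only real root of $\phi_3=-(z-3)(z^4-3z+6)$ is
$3$. The two are thus coprime, and $\phi_t$, being linear in $t$, is
irreducible in $(t,z)$. Its monodromy in $t$ is transitive.

As $t\to2$, three roots tend to those of $\phi_2$, and the other two
diverge with $z^2\simeq1/(t-2)$. A small loop around $t=2$ is therefore
a transposition. A transitive group of prime degree that contains a
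transposition is the full symmetric group, here $S_5$.

Any given $z$ is a root of $\phi_t$ for at most one $t$. Hence, except
for finitely many $t$, the five roots are simple, have $y\neq0$, and
avoid the values of $z$ at which the two sheets of field 1 or field 3
meet. They then give five mirror pairs of simple solutions of
Eqs.~(\ref{sys}).

Simple solutions persist under small changes of the parameters. By
transitivity, all 46 solutions of the principal-plane family are then
generically simple, and they form 23 mirror pairs. Persistence also lets
us displace the loops in $t$ slightly, into the generic set of this
family, without changing how they permute the five pairs. The monodromy
group thus has a subgroup that maps onto $S_5$, and it is not solvable.
Since it is transitive, a formula by radicals for one solution would
give one for all, which is impossible. This proves Result III(b).

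\begin{thebibliography}{99}
\bibitem{Ferraro} A. Ferraro, M. G. A. Paris, M. Bondani, A. Allevi,
E. Puddu, and A. Andreoni, ``Three-mode entanglement by interlinked
nonlinear interactions in optical $\chi^{(2)}$ media,'' J. Opt. Soc. Am.
B \textbf{21}, 1241 (2004).
\bibitem{Olsen} M. K. Olsen and A. S. Bradley, ``Tripartite entanglement
from interlinked $\chi^{(2)}$ parametric interactions,''
arXiv:quant-ph/0607103.
\bibitem{Saltiel} S. M. Saltiel, A. A. Sukhorukov, and Yu. S. Kivshar,
``Multistep parametric processes in nonlinear optics,'' Prog. Opt.
\textbf{47}, 1 (2005).
\bibitem{Bondani} M. Bondani, A. Allevi, E. Gevinti, A. Agliati, and
A. Andreoni, ``3D phase-matching conditions for the generation of
entangled triplets by $\chi^{(2)}$ interlinked interactions,''
arXiv:quant-ph/0604002.
\bibitem{Allevi} A. Allevi, M. Bondani, M. G. A. Paris, and A. Andreoni,
``Demonstration of a bright and compact source of tripartite
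nonclassical light,'' arXiv:0810.4063.
\bibitem{Gatti} A. Gatti, E. Brambilla, and O. Jedrkiewicz,
``Engineering multipartite entanglement in doubly pumped parametric
down-conversion processes,'' arXiv:2007.12014.
\bibitem{Jedr} O. Jedrkiewicz, E. Invernizzi, E. Brambilla, and
A. Gatti, ``Hot-spots and gain enhancement in a doubly pumped parametric
down-conversion process,'' arXiv:2007.12429.
\bibitem{Boeuf} N. Boeuf \textit{et al.}, ``Calculating characteristics
of noncollinear phase matching in uniaxial and biaxial crystals,'' Opt.
Eng. \textbf{39}, 1016 (2000).
\bibitem{Shaska} T. Shaska, ``Exact quotients of Fresnel--Kummer
surfaces and certified biaxial refraction,'' arXiv:2609.23249.
\bibitem{BW} M. Born and E. Wolf, \textit{Principles of Optics}, 7th ed.
(Cambridge University Press, 1999), Ch.~15.
\bibitem{MS} A. P. Morgan and A. J. Sommese, ``Coefficient-parameter
polynomial continuation,'' Appl. Math. Comput. \textbf{29}, 123 (1989).
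\bibitem{Fulton} W. Fulton, \textit{Intersection Theory}, 2nd ed.
(Springer, 1998).
\bibitem{CLO} D. Cox, J. Little, and D. O'Shea, \textit{Using Algebraic
Geometry}, 2nd ed. (Springer, 2005).
\bibitem{Harris} J. Harris, ``Galois groups of enumerative problems,''
Duke Math. J. \textbf{46}, 685 (1979).
\bibitem{SY} F. Sottile and T. Yahl, ``Galois groups in enumerative
geometry and applications,'' arXiv:2108.07905.
\bibitem{Dolgachev} I. Dolgachev, ``Kummer surfaces: 200 years of
study,'' arXiv:1910.07650.
\end{thebibliography}

\end{document}
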